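\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\logdcfl}{\mathsf{logDCFL}}
\newcommand{\acd}{\mathsf{AC}^1[\mathsf{logDCFL}]}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\adv}{\textnormal{\textsc{Advance}}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\R}{\mathbin{\mathrm{R}}}
\newcommand{\since}{\mathbin{\mathrm{S}}}
\newcommand{\T}{\mathbin{\mathrm{T}}}

\begin{document}

\title{Metric Temporal-Logic Path Checking\\ without Planar Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bundala and Ouaknine proved that deciding whether a finite timed word
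satisfies a formula of Metric Temporal Logic ($\mtl$) is in $\acd$.
Their proof translates temporal operators into planar circuits,
composes these by tree contraction, and appeals to an algorithm for
evaluating monotone planar circuits. In this paper, we give a short
proof of the same theorem, for full $\mtl$ with past operators, that
uses none of these tools. We place a token on every position of the
word and let each token move independently of the others. Applying a
temporal operator then amounts to discarding the tokens that are not
left-to-right maxima, and a two-line recursive procedure lists the
tokens that remain.
\end{abstract}

\section{Introduction}

Whenever a recorded run of a system is compared with a temporal
specification, as in testing or offline monitoring, one has to solve an
instance of the \emph{path-checking problem}: given a finite trace and
a formula, decide whether the former satisfies the latter. Dynamic
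programming does this in polynomial time. How much better one can do
for $\ltl$ was asked in~\cite{DS02,MS03}.

Kuhtz and Finkbeiner showed that the problem for $\ltl$ lies in $\acd$,
and hence in $\mathsf{NC}$~\cite{KF09}, and they later added past and
bounded operators~\cite{KF12}. Bundala and Ouaknine~\cite{BO14}
extended the bound to all of $\mtl$, with arbitrary intervals and
timestamps. To our knowledge, theirs is still the simplest proof for
$\mtl$. It has three layers. An operator with one known argument is
turned into a monotone circuit with a planar embedding. Such circuits
are composed and simplified during a parallel tree contraction, which
must keep all their inputs on one face. Finally, they are evaluated by
the algorithms of~\cite{BLMS99,CD06}, which are used as a black box and
carry much of the difficulty.

In this paper, we prove the theorem of~\cite{BO14} from the
definitions. An operator with one known argument takes a disjunction or
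a conjunction over a sliding window (Section~\ref{sec:windows}). A
chain of such operators can be evaluated by repeatedly taking
left-to-right maxima, provided that we know its behaviour on the two
constant inputs (Section~\ref{sec:chains}). A doubling argument
supplies this knowledge in logarithmically many rounds
(Section~\ref{sec:mtl}). The rounds pass nothing to each other but
truth values of formulae.

Several ingredients are due to others. The windows for Until are those
of~\cite{BO14}. Finding the constant positions by trying the all-false
and all-true inputs is done in~\cite{KF12}, where it is attributed to
Kosaraju~\cite{Kos90}. The idea of following blocks of equal values
through successive layers, and of doing so with a stack, comes from
work on planar circuits~\cite{DC89,BLMS99}. The doubling is Brent's
splitting of a formula~\cite{Bre74}, applied to all pairs of nodes as
in~\cite{VSBR83}. Our contribution is the description by tokens in
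Section~\ref{sec:chains}, which works directly on the windows and
replaces both the circuit constructions and the circuit-evaluation
theorem. No result from the papers just named is assumed.

\section{Preliminaries}

Let $\bb=\{0,1\}$, and write $\zero$ and $\one$ for the two constant
vectors in $\bb^n$. For integers $i,j$, the interval $[i,j]$ consists
of the integers from $i$ to $j$; it is empty if $j<i$.

\textbf{Temporal Logic: }
A \defemph{trace} of length $n$ consists of timestamps $t_1<\dots<t_n$
and a vector in $\bb^n$ for each atomic proposition. Formulae of $\mtl$
are built from constants, propositions and negated propositions using
the unary operators $\X_I,\Y_I$ and the binary operators
$\wedge,\vee,\U_I,\since_I,\R_I,\T_I$. Here
$I\subseteq\mathbb{R}_{\geq0}$ is an interval with endpoints in
$\mathbb{N}\cup\{\infty\}$. As in~\cite{BO14}, numbers are encoded so
that $t_j-t_i\in I$ can be tested in logarithmic space; the usual
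binary encodings have this property.

Every formula $\varphi$ has a \defemph{value} $\val(\varphi)\in\bb^n$,
which lists its truth values at the positions of the trace. Boolean
connectives act componentwise. Put $J(i)=\{j \mid t_j\in t_i+I\}$, and
note that $J(i)\subseteq[i,n]$. Then\footnote{In~\cite{BO14}, the
clause for $\X_I$ is printed with the condition $i+1<n$. This would
empty one more window in Section~\ref{sec:windows} and change nothing
else.}
\begin{align*}
(\X_I\,x)(i)=1 &\iff i+1\in J(i)\text{ and }x(i+1)=1,\\
(x\U_I y)(i)=1 &\iff \text{for some }j\in J(i),\ y(j)=1
   \text{ and }x\text{ is $1$ throughout }[i,j-1].
\end{align*}
The operators $\Y_I$ and $\since_I$ are obtained from these by
reversing time. The remaining two are the duals
$x\R_I y=\neg(\neg x\U_I\neg y)$ and
$x\T_I y=\neg(\neg x\since_I\neg y)$.

\begin{definition}
$\mtl$ \defemph{path checking} asks, for a trace and an $\mtl$ formula
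$\varphi$, whether $\val(\varphi)(1)=1$.
\end{definition}

\textbf{Complexity Classes: }
By a \defemph{stack machine} we mean a deterministic Turing machine
that runs in polynomial time and has a logarithmic work tape and an
unbounded stack. The languages decided by stack machines form the class
$\logdcfl$~\cite{Sud78}. A stack machine can run logspace subroutines
without touching its stack. In particular, it can treat any data that
is logspace computable from its input as part of the input, by
recomputing bits on demand. A problem is in $\acd$ if it is decided by
logspace-uniform circuits of polynomial size, logarithmic depth and
unbounded fan-in, which may contain oracle gates for a language in
$\logdcfl$.

\section{Temporal operators are window maps}
\label{sec:windows}

A sequence of sets $W(1),\dots,W(n)\subseteq[1,n]$ \defemph{slides} if
$\min W(i)$ and $\max W(i)$ are nondecreasing as $i$ ranges over the
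indices with $W(i)\neq\emptyset$. For example, the $J(i)$ are sliding
intervals, because $t_i+I$ moves to the right as $i$ grows. The
termwise intersection of two sequences of sliding intervals clearly
slides. Moreover,
\begin{equation}
\text{if the $W(i)$ are sliding intervals and $A$ is fixed, then the
sets $W(i)\cap A$ slide.}
\label{eq:restrict}
\end{equation}
Indeed, a nonempty $W(i)\cap A$ begins at the first element of $A$ that
is at least $\min W(i)$, and ends at the last one that is at most
$\max W(i)$.

A function $f:\bb^n\to\bb^n$ is a \defemph{window map} if there are a
connective $\odot\in\{\vee,\wedge\}$ and sliding intervals $W(i)$ such
that
\[
f(x)(i)=\bigodot_{j\in W(i)}x(j)\qquad\text{whenever }W(i)\neq\emptyset,
\]
and $f(x)(i)$ is a constant whenever $W(i)=\emptyset$. We describe $f$
by listing its connective, windows and constants. The
\defemph{dominant} value of $f$ is $1$ if $\odot$ is $\vee$, and $0$ if
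$\odot$ is $\wedge$. Window maps are monotone.

Now fix $s\in\bb^n$. For $s\wedge x$ and $s\vee x$, each window is
$\{i\}$ or empty. For $\X_I\,x$, each window is $\{i+1\}$ or empty.

Consider $s\U_I x$. Let $e(i)$ be the first $j\geq i$ with $s(j)=0$, or
$n$ if there is none. Then $(s\U_I x)(i)$ is the disjunction of $x$
over $J(i)\cap[i,e(i)]$. These intervals slide since $e$ is
nondecreasing.

Next, consider $x\U_I s$. Let $w(i)$ be the first $j\in J(i)$ with
$s(j)=1$. If there is none, then the output at $i$ is $0$ and we take
the empty window. Otherwise $w(i)$ is the best witness, so
$(x\U_I s)(i)$ is the conjunction of $x$ over $[i,w(i)-1]$. These
intervals slide since, by~\eqref{eq:restrict}, $w$ is nondecreasing
where it is defined.

Reversing time turns a window map into a window map. So does passing
from $f(x)$ to $\neg f(\neg x)$, which keeps the windows and exchanges
the connectives. This covers the other operators. All the windows and
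constants are found by scanning the trace, and so we have:

\begin{lemma}
\label{lem:windows}
Every unary operator of $\mtl$, and every binary operator with either
argument fixed to a given vector, is a window map. Its description can
be computed in logarithmic space.
\end{lemma}

\section{Evaluating a chain of window maps}
\label{sec:chains}

Let $f_1,\dots,f_m$ be window maps, where $f_k$ has connective
$\odot_k$ and windows $W_k(i)$. Put $F_k=f_k\circ\dots\circ f_1$, with
$F_0$ the identity. We call $k$ the \defemph{level}. Our aim is to
compute $F_m(x)$ for a given $x$, assuming that all the vectors
$F_k(\zero)$ and $F_k(\one)$ are known.

Position $i$ is \defemph{live} at level $k$ if
$F_k(\zero)(i)\neq F_k(\one)(i)$, and \defemph{dead} otherwise. Let
$A_k$ be the set of live positions; thus $A_0=[1,n]$. By monotonicity,
a dead position has the same value for every input.

Let $k\geq1$ and $i\in A_k$. The window $W_k(i)$ contains a position
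that is live at level $k-1$, and none of its dead positions carries the
dominant value of $f_k$, since otherwise $i$ would be dead. Hence the
dead positions can be ignored:
\begin{equation}
F_k(x)(i)=\bigodot\nolimits_k\,
   \bigl\{F_{k-1}(x)(j) \bigm| j\in W_k(i)\cap A_{k-1}\bigr\}.
\label{eq:live}
\end{equation}
Write $\ell_k(i)$ and $r_k(i)$ for the first and last elements of
$W_k(i)\cap A_{k-1}$. By~\eqref{eq:restrict}, both $\ell_k$ and $r_k$
are nondecreasing on $A_k$.

We now introduce $n$ \defemph{tokens} $1,\dots,n$. Token $q$ has
\defemph{colour} $x(q)$ at all levels, and its position at level $0$ is
$p_0(q)=q$. Think of it as the right end of a prefix filled with its
colour. A prefix of dominant colour determines the output of a window
as soon as it reaches the window's first live position. A prefix of the
other colour has to reach the last one. Accordingly, for $k\geq1$ we
define
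\begin{equation}
p_k(q)=
\begin{cases}
\max\{i\in A_k \mid \ell_k(i)\leq p_{k-1}(q)\}
   &\text{if $x(q)$ is dominant for $f_k$,}\\
\max\{i\in A_k \mid r_k(i)\leq p_{k-1}(q)\}
   &\text{otherwise,}
\end{cases}
\label{eq:move}
\end{equation}
where $\max\emptyset=0$. The motion of a token does not depend on any
other token. So $p_k(q)$ can be computed in logarithmic space, by
iterating~\eqref{eq:move}.

At each level we discard the tokens that are not strictly ahead of all
the earlier tokens still in play. Formally, the \defemph{survivors} are
$Q_0=[1,n]$ and
\[
Q_k=\{q\in Q_{k-1} \mid p_k(q)>p_k(q')
      \text{ for all }q'\in Q_{k-1}\text{ with }q'<q\}.
\]
Each survivor colours the live positions that it reaches and its
predecessors do not.

For example, let $n=6$, let $f_1$ and $f_2$ be the conjunction and the
disjunction over $\{i,i+1\}\cap[1,6]$, and let $x=(0,1,0,1,1,0)$. All
positions are live. Fig.~\ref{fig:tokens} shows the tokens. At level
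$2$ the survivors stand at $0,2,4,6$ and have colours $0,0,1,0$. They
therefore colour the trace $(0,0,1,1,0,0)$, which is $F_2(x)$. Note
that token $2$ is ahead of token $1$ again at level $2$, and would give
position $1$ the wrong colour had it not been discarded for good at
level $1$.

\begin{figure}
\[
\begin{array}{l|cccccc|l}
q      & 1 & 2   & 3 & 4   & 5 & 6 & \\
x(q)   & 0 & 1   & 0 & 1   & 1 & 0 & \\ \hline
p_0(q) & 1 & 2   & 3 & 4   & 5 & 6 & \ F_0(x)=(0,1,0,1,1,0)\\
p_1(q) & 1 & (1) & 3 & (3) & 4 & 6 & \ F_1(x)=(0,0,0,1,0,0)\\
p_2(q) & 0 & (1) & 2 & (3) & 4 & 6 & \ F_2(x)=(0,0,1,1,0,0)
\end{array}
\]
\caption{Tokens for a chain of two window maps. Positions of discarded
tokens are in parentheses.}
\label{fig:tokens}
\end{figure}

\begin{lemma}
\label{lem:tokens}
For every level $k$ and every $i\in A_k$, some $q\in Q_k$ has
$p_k(q)\geq i$. The first such $q$ has colour $F_k(x)(i)$.
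\end{lemma}

The proof is in Appendix~\ref{app:tokens}. It remains to list the
survivors without storing them. We keep one global variable $q$. The
following procedure, in which $c$ is local, moves $q$ from an element
of $Q_k$ to the next one.
\begin{center}
\begin{tabular}{ll}
$\adv(0)$: & $q:=q+1$.\\
$\adv(k)$, $k\geq1$:\quad & $c:=p_k(q)$;\ \ \textbf{repeat} $\adv(k-1)$
   \textbf{until} $p_k(q)>c$.
\end{tabular}
\end{center}
To compute $F_m(x)(i)$ for a live $i$, we set $q:=1$, call $\adv(m)$ as
long as $p_m(q)<i$, and output $x(q)$. For a dead $i$, we output
$F_m(\zero)(i)$. Since $q$ never decreases, there are at most $n$ calls
at each level. This gives the following lemma, proved in
Appendix~\ref{app:chain}.

\begin{lemma}
\label{lem:chain}
Given window maps $f_1,\dots,f_m$, the vectors $F_k(\zero)$ and
$F_k(\one)$ for all $k\leq m$, a vector $x$ and a position $i$, a stack
machine can compute $F_m(x)(i)$.
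\end{lemma}

Lemma~\ref{lem:chain} takes over the role played in~\cite{KF12,BO14} by
the evaluation of planar circuits with all inputs on one
face~\cite{CD06}.

\section{$\mtl$ path checking by doubling}
\label{sec:mtl}

Fix a trace and a formula $\varphi$, viewed as a parse tree with
literals and constants at the leaves. Let $|u|$ be the number of nodes
in the subtree of the node $u$, and write $v\preceq u$ if $v$ belongs
to this subtree. Sizes and the relation $\preceq$ are computable in
logarithmic space by counting brackets. For $v\preceq u$ and
$x\in\bb^n$, let $u[v\gets x]$ be the value that $u$ takes when the
value of $v$ is overwritten by $x$.

For $h\geq1$, the \defemph{table} $T_h$ consists of
\begin{itemize}
\item $\val(u)$, for all $u$ with $|u|\leq h$, and
\item $u[v\gets\zero]$ and $u[v\gets\one]$, for all $v\preceq u$ with
      $|u|-|v|<h$.
\end{itemize}
The table $T_1$ holds only the values of the leaves and the trivial
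entries $u[u\gets b]=b$. Once $h\geq|\varphi|$, the table contains
$\val(\varphi)$.

Suppose that $z\preceq u$ and $|u|-|z|<h$, and let
$z=z_0,z_1,\dots,z_m=u$ be the path from $z$ up to $u$. If $z_k$, for
$k\geq1$, has a child off the path, then this child has size less than
$h$, so its value is in $T_h$. By Lemma~\ref{lem:windows}, the value of
$z_k$ is thus obtained from that of $z_{k-1}$ by a window map $f_k$
which we can compute in logarithmic space. For this chain,
$F_k(x)=z_k[z\gets x]$. As $|z_k|-|z|<h$, the vectors $F_k(\zero)$ and
$F_k(\one)$ are in $T_h$ too. Hence Lemma~\ref{lem:chain} applies.

\begin{lemma}
\label{lem:context}
Given the trace, $\varphi$, the table $T_h$, nodes $z\preceq u$ with
$|u|-|z|<h$, and $x\in\bb^n$, a stack machine can compute any bit of
$u[z\gets x]$.
\end{lemma}

We now extend $T_h$ to $T_{2h}$ in two steps. Both use the fact that a
single operator can be applied to known vectors in logarithmic space.

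\textbf{Step 1: }
Let $h<|u|\leq2h$. Descend from $u$ until reaching a node $z$ of size
greater than $h$ whose children all have size at most $h$. Their values
are in $T_h$, so $\val(z)$ is computable in logarithmic space. Since
$|u|-|z|<h$, Lemma~\ref{lem:context} yields
\[
\val(u)=u[z\gets\val(z)].
\]

\textbf{Step 2: }
Let $v\preceq u$ with $h\leq|u|-|v|<2h$, and let $b\in\{\zero,\one\}$.
Climb from $v$ towards $u$ until reaching the first node $z$ with
$|z|-|v|\geq h$. The child $y$ of $z$ on this path has $|y|-|v|<h$, so
$y[v\gets b]$ is in $T_h$. The other child of $z$, if any, has size
less than $2h$, so its value is known after Step~1. Thus $z[v\gets b]$
is computable in logarithmic space. Since $|u|-|z|<h$,
Lemma~\ref{lem:context} yields
\[
u[v\gets b]=u\bigl[z\gets z[v\gets b]\bigr].
\]

Finally, we assemble the circuit for inputs of length $N$. Naming nodes
by their places in the input, we store a table in $O(N^3)$ bits at
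fixed addresses. Each step becomes one layer of oracle gates, one gate
per bit. A gate receives the input, the current table, $h$, the number
of the step and its own address. It computes its bit as above if the
step defines that bit, and copies the old bit otherwise. One further
layer produces $T_1$, and a last gate reads off $\val(\varphi)(1)$
after $\lceil\log_2N\rceil$ doublings. A single stack machine answers
all these queries. We give it a polynomial clock and a logarithmic
space bound, and let it reject if it exceeds either, so that it decides
a language in $\logdcfl$ whatever the query. The circuit has polynomial
size and depth $2\lceil\log_2N\rceil+2$, and its wiring depends only on
$N$ and is computable in logarithmic space. We have proved:

\begin{theorem}[Bundala and Ouaknine~\cite{BO14}]
The path-checking problem for $\mtl$ belongs to $\acd$.
\end{theorem}

This includes the theorems of~\cite{KF09,KF12}, which concern the
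timestamps $t_i=i$ and intervals with left endpoint $0$.

\section{Conclusion}

The $\acd$ bound for $\mtl$ rests on one property of its operators:
when one argument is fixed, the other is read through sliding windows.
Our proof does not improve the bound, but it isolates two questions
that bear on it. Can the survivors $Q_m$ be found in logarithmic space?
If so, the same proof would place $\mtl$ path checking in
$\mathsf{AC}^1[\mathsf{L}]$. And can the tokens be made to handle dead
positions without being told in advance where they are?

\appendix

\section{Proof of Lemma \ref{lem:tokens}}
\label{app:tokens}

\begin{proof}
We use induction on $k$. For $k=0$, the token in question is $q=i$.

Let $k\geq1$ and $i\in A_k$, and put $\ell=\ell_k(i)$ and $r=r_k(i)$.
By the induction hypothesis, $Q_{k-1}$ has a first token $a$ with
$p_{k-1}(a)\geq\ell$ and a first token $b$ with $p_{k-1}(b)\geq r$. Let
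$B=Q_{k-1}\cap[a,b]$.

The colours occurring in $B$ are exactly the values of $F_{k-1}(x)$ on
the set $A_{k-1}\cap[\ell,r]=A_{k-1}\cap W_k(i)$. Indeed, by the
induction hypothesis, each position in this set takes its value from
the first token of $Q_{k-1}$ that reaches it, and this token is in $B$.
Conversely, $b$ is the first token to reach $r$. Every other token of
$B$ stands on a position in $A_{k-1}\cap[\ell,r-1]$, and is the first
to reach it because $p_{k-1}$ is strictly increasing on $Q_{k-1}$. So,
by~\eqref{eq:live}, $F_k(x)(i)$ is the dominant value of $f_k$ if and
only if some token of $B$ has dominant colour.

Since $\ell_k$ and $r_k$ are nondecreasing, \eqref{eq:move} shows that
\[
p_k(q)\geq i\iff
\begin{cases}
p_{k-1}(q)\geq\ell &\text{if $q$ has dominant colour,}\\
p_{k-1}(q)\geq r   &\text{otherwise.}
\end{cases}
\]
Among the tokens of $Q_{k-1}$, those before $a$ fail this test, those
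in $B\setminus\{b\}$ pass it exactly when their colour is dominant, and
$b$ passes it. The first token $q$ to pass is therefore the first token
of dominant colour in $B$ if there is one, and $b$ if there is none. In
both cases its colour is $F_k(x)(i)$. All earlier tokens of $Q_{k-1}$
have $p_k<i\leq p_k(q)$, so $q$ belongs to $Q_k$ and is the first token
there with $p_k(q)\geq i$.\qed
\end{proof}

\section{Proof of Lemma \ref{lem:chain}}
\label{app:chain}

\begin{proof}
We show by induction on $k$ that if $q$ is an element of $Q_k$ other
than the last, then $\adv(k)$ terminates with $q$ at the next element.
This is clear for $k=0$. Let $k\geq1$. As $q\in Q_k$, the number
$c=p_k(q)$ is the maximum of $p_k$ over the tokens of $Q_{k-1}$ up to
$q$. The next element of $Q_k$ is thus the first later token of
$Q_{k-1}$ with $p_k>c$. It exists by assumption. By the induction
hypothesis, the loop steps through $Q_{k-1}$ until it arrives at this
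token, and stops there.

Token $1$ belongs to every $Q_k$. So, for a live $i$, the main loop
steps through $Q_m$ from the beginning. By Lemma~\ref{lem:tokens}, it
stops at a token of colour $F_m(x)(i)$. For a dead $i$, we have
$F_m(x)(i)=F_m(\zero)(i)$.

Every call increases $q$, which never exceeds $n$, and two calls at the
same level do not overlap in time. Hence there are at most $n(m+1)$
calls. Each accounts for at most two evaluations of some $p_k$, one on
entry and one by its caller on return. These evaluations take
logarithmic space, and hence polynomial time. The machine keeps $q$ and
the current level on its work tape, and the numbers $c$ of the pending
calls on its stack.\qed
\end{proof}

\end{document}
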